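\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Tomography of residual stresses]{Tomography of residual stresses in strongly inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a residual stress in Man's model from the phases of compressional waves. Sharafutdinov and Wang proved uniqueness for nearly homogeneous media and a restricted range of Man's parameters. We prove it, with no smallness assumption, whenever the longitudinal ray transform of the background is injective modulo potential fields. Man's parameters may take any values. Only the zeros of two combinations of them are restricted, and our condition on the orders of these zeros is optimal. On simple manifolds with this injectivity property, we find the necessary and sufficient condition for Lipschitz stability. We also show that an inhomogeneous background can restore uniqueness for parameters at which it fails in a homogeneous one.
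\end{abstract}

\maketitle

\section{Introduction}

A manufactured elastic body usually carries a stress even when no load is applied to it. If the body occupies a domain $M\subset\R^3$ with boundary normal $N$, this \emph{residual stress} is a symmetric tensor field $R$ such that
\begin{equation}\label{res}
\dv R=0\quad\text{in }M,\qquad RN=0\quad\text{on }\partial M.
\end{equation}
It affects the propagation of elastic waves, so one may hope to find it from boundary measurements. In Man's model \cite{Man}, the material is described by the density $\rho$, the Lam\'e parameters $\lambda,\mu$, and four more parameters $\nu_1,\dots,\nu_4$. Sharafutdinov and Wang \cite{SW} showed that a small residual stress shifts the phase of a compressional wave by the longitudinal ray transform $I$ of a tensor field built from $R$. Man's parameters enter this field through the two functions
\begin{equation}\label{AB}
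A=\frac{1+\nu_3+\nu_4}{\lambda+2\mu},\qquad
B=\frac{1+\nu_1+\nu_2+\nu_3+\nu_4}{\lambda+2\mu}.
\end{equation}

For constant coefficients with $A\ne0$ and $3B\neq A$, it is proved in \cite{SW} that the phases determine $R$ exactly when $B\neq0$. For variable coefficients, uniqueness is obtained there from a curvature bound, which makes $I$ injective modulo potential fields (\emph{s-injective}), together with \cite[Theorem 3.3]{SW}, which excludes the potential fields. That theorem requires $A\ne0$ and $B/A>2/3$. It also requires the logarithmic gradients of $A$ and of the wave velocity to be small.

S-injectivity is now known far beyond the curvature bound of \cite[Theorem 4.3.3]{Sh}. It holds for generic simple metrics \cite{SU} and under a convex foliation condition \cite{SUV}, and it has recently been announced for all simple manifolds \cite{TT}. Sharp stability for $I$ is proved in \cite{AS}. Equilibrium and traction conditions have been used to recover elastic strain from its transform along straight lines \cite{W1,W2}. We know of no improvement of \cite[Theorem 3.3]{SW}, however.

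In this paper we exclude the potential fields for an arbitrary background. Unlike \cite[Theorem 3.3]{SW}, we use the boundary condition in \eqref{res}, which turns the question into one of unique continuation. It suffices that $A$ and $B$ do not vanish, but much less is needed. Let $\ord_xf$ be the order of vanishing of $f$ at $x$, equal to $0$ if $f(x)\ne0$. Our main result, Theorem \ref{main}, assumes only that $AB\not\equiv0$ on $\partial M$ and that
\begin{equation}\label{H}
\ord_xA<\infty,\qquad \ord_xB\le\ord_xA+1\qquad(x\in\operatorname{int}M).
\end{equation}
These assumptions hold on an open dense set of all smooth Man's parameters. For every pair of finite orders excluded by \eqref{H}, we construct an invisible residual stress (Theorem \ref{sharp}). On a simple s-injective manifold, the Lipschitz stability estimate holds if and only if $AB$ has no zeros (Theorem \ref{stab}). Finally, uniqueness persists in the critical case $B\equiv0$ if the wave velocity has no critical points (Theorem \ref{crit}). We show by example that s-injectivity cannot simply be omitted. We do not decide whether non-trapping and convexity of the boundary could replace it.

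Section 2 reduces the inverse problem to a system of differential equations. Uniqueness and stability are proved in Section 3, and the counterexamples are given in Section 4.

\section{Tomographic data for residual stresses}

Let $M\subset\R^3$ be the closure of a bounded connected domain with smooth boundary. The material parameters are known real smooth functions on $M$ with $\rho>0$ and $\lambda+2\mu>0$. We extend them smoothly to a neighborhood of $M$. The word ``smooth'' means $C^\infty$. Traces, norms and differential operators refer to the Euclidean metric $g$. Put
$$
v_p=\sqrt{(\lambda+2\mu)/\rho},\qquad \phi=-\log v_p,\qquad h=e^{2\phi}g,\qquad t=\tr R.
$$
The data of the inverse problem are the integrals \cite[(3.1)]{SW}
$$
(DR)(\gamma)=\int_\gamma\frac1{\rho v_p^4}\Big((1+\nu_3+\nu_4)R_{jk}\dot\gamma^j\dot\gamma^k+\frac12(\nu_1+\nu_2)v_p^2\,t\Big)\,dl
$$
over all unit speed geodesics of $(M,h)$ with endpoints on $\partial M$. Since $|\dot\gamma|=v_p$, we have $DR=IF$, where
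\begin{equation}\label{F}
(IF)(\gamma)=\int_\gamma F_{jk}\dot\gamma^j\dot\gamma^k\,dl,\qquad
F=e^{2\phi}\Big(A\big(R-\tfrac12tg\big)+\tfrac12Btg\Big).
\end{equation}

For a vector field $V$, let $\eps(V)_{jk}=(\partial_jV_k+\partial_kV_j)/2$. The symmetrized covariant derivative of $V$ in the metric $h$ is half the Lie derivative of $h$, that is,
$$
dV=e^{2\phi}\big(\eps(V)+(V\cdot\nabla\phi)g\big).
$$
The fields $dV$ with $V|_{\partial M}=0$ are called potential, and $I$ annihilates them. We say that $I$ is s-injective if every smooth field in its kernel is potential, with a smooth $V$. Comparing the last two formulas, we are led to the system
\begin{equation}\label{sys}
A\big(R-\tfrac12tg\big)+\tfrac12Btg=\eps(V)+(V\cdot\nabla\phi)g,\qquad \dv R=0.
\end{equation}
A smooth solution of \eqref{sys} with $V=0$ and $RN=0$ on $\partial M$ gives a residual stress with $DR=0$. If $I$ is s-injective, every smooth residual stress with $DR=0$ arises in this way.

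Unique continuation for the Lam\'e system is usually proved by adjoining a scalar unknown, see \cite{AITY,LNUW}. We use the same idea with the unknown
\begin{equation}\label{q}
q=V\cdot\nabla\phi-\tfrac12Bt.
\end{equation}

\begin{prop}
A solution of \eqref{sys} with $R\in L^2$ and $V\in H^1$ satisfies
\begin{align}
AR&=\eps(V)-(\dv V+2q)g,\label{i1}\\
\Delta V&=\nabla(\dv V+4q)+2R\nabla A,\label{i2}\\
\Delta q&=-\tfrac12R_{jk}\,\partial_j\partial_kA.\label{i3}
\end{align}
On the set where $B\neq0$, it also satisfies
\begin{equation}\label{i4}
\Delta V=\nabla\Big(q+\frac AB(q-V\cdot\nabla\phi)\Big)+2R\nabla A.
\end{equation}
\end{prop}

\begin{proof}
The first equation of \eqref{sys} reads $A(R-\frac12tg)=\eps(V)+qg$. Its trace is $\dv V+3q=-\frac12At$, and \eqref{i1} follows. Since $\dv R=0$, the divergence of \eqref{i1} is \eqref{i2}, and the divergence of \eqref{i2} is \eqref{i3}. Where $B\ne0$, \eqref{q} gives $\dv V+3q=(A/B)(q-V\cdot\nabla\phi)$, which turns \eqref{i2} into \eqref{i4}.
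\end{proof}

We will also use the fact that every ball supports a nonzero smooth symmetric field with
\begin{equation}\label{TT}
\tr R=0,\qquad\dv R=0.
\end{equation}
Indeed, fix a vector $e\ne0$ and put $a=\xi\times e$ and $a'=\xi\times a$. The matrix $\Lambda(\xi)=a\otimes a'+a'\otimes a$ is a homogeneous cubic polynomial in $\xi$ with $\tr \Lambda=0$ and $\Lambda\xi=0$. So we may take $R=\Lambda(\partial)\psi$ for any nonzero test function $\psi$.

\section{The inverse problem for compressional waves}

\subsection{The case of zeros of finite order}

\begin{thm}\label{main}
Assume that \eqref{H} holds and that $AB\not\equiv0$ on $\partial M$.

{\rm(a)} Let $(R,V)$ be a smooth solution of \eqref{sys} in $M$. If $V=0$ and $RN=0$ on a nonempty open subset of $\partial M$ on which $AB\neq0$, then $R=0$ and $V=0$ in $M$.

{\rm(b)} If $I$ is s-injective on $(M,h)$, then every smooth residual stress $R$ is uniquely determined by $DR$.
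\end{thm}

Part (a) makes no assumption on $v_p$ or on the shape of $M$. The hypotheses hold whenever $AB$ has no zeros, and in particular in the setting of \cite[Theorem 3.3]{SW}. They also hold if $A$ and $B$ have only simple zeros and $AB\not\equiv0$ on $\partial M$. This is an open condition on $(\nu_1,\dots,\nu_4)\in C^\infty(M)^4$. By Sard's theorem, it can always be achieved by adding small constants to $\nu_1$ and $\nu_3$.

The proof of (a) applies without change to a connected relatively open subset of $M$ containing the given piece of the boundary. It can therefore be combined with the local and layer stripping results of \cite{SUV}, which allow conjugate points.

The proof rests on two lemmas. In both, $\Sigma$ is a smooth surface through the origin and $s$ is the signed distance to $\Sigma$. We put
$$
n=\nabla s,\quad \partial_n=n\cdot\nabla,\quad \Pi=g-n\otimes n,\quad\nabla'=\Pi\nabla,\quad\dv'Y=\Pi_{jk}\partial_jY_k,
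$$
and note that $\partial_nn=0$. For a vector function $W$ we write, in $\{s>0\}$,
$$
E(W)=s^{-1}|\nabla W|+s^{-2}|W|.
$$
Carleman estimates with powers of $s$ as weights are classical for equations of Fuchsian type, see \cite{AB,Maz}. We have to allow a tangential term which is more singular than $E(W)$.

\begin{lem}\label{carl}
Let $L=\sum_jL_j\partial_j$, where the $L_j$ are smooth real square matrices with $\sum_jn_jL_j=0$, either all symmetric or all skew-symmetric. Let $W$ be a smooth real vector function near the origin which vanishes for $s\le0$ and satisfies
\begin{equation}\label{ineq}
|\Delta W-s^{-3/2}LW|\le C\,E(W)\qquad(s>0).
\end{equation}
Then $W=0$ near the origin.
\end{lem}

\begin{proof}
We work in $\{s>0,\ |x|<\delta\}$ with a small $\delta$, and denote the $L^2$ product and norm there by $(\cdot,\cdot)$ and $\|\cdot\|$. For $\kappa,\tau\ge1$, put
$$
\varphi=-\kappa\log s-\tau(8s^{1/8}+|x|^2),\qquad b=\kappa s^{-1}+\tau s^{-7/8},\qquad\theta=b/s.
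$$
Until \eqref{CE}, all constants are independent of $\delta,\kappa,\tau$. With $b'=db/ds$, we have
\begin{equation}\label{b}
s^{-1}\le b/\kappa,\qquad\tau\le s^{7/8}b,\qquad\tfrac78\theta\le-b'\le\theta,
\end{equation}
and
\begin{equation}\label{phi}
\begin{gathered}
\nabla\varphi=-bn-2\tau x,\qquad\nabla^2\varphi=-b'\,n\otimes n+O(b),\qquad\Delta^2\varphi=O(bs^{-3}),\\
\nabla'\Delta\varphi=O(b),\qquad\nabla'|\nabla\varphi|^2=O(\tau b).
\end{gathered}
\end{equation}
Let $Z\in C_0^\infty(\{|x|<\delta\})$ vanish for $s\le0$, and let $u=e^\varphi Z$. Since $u$ vanishes to infinite order on $\Sigma$, integration by parts produces no boundary terms. Put $Q=Q_1+Q_2+Q_3$, where
$$
Q_1=\int\theta|\partial_nu|^2,\qquad Q_2=\int\theta|\nabla'u|^2,\qquad Q_3=\int\theta b^2|u|^2,
$$
and put $\eta=\delta^{1/2}+\kappa^{-1/2}$. By \eqref{b},
\begin{equation}\label{err}
\int(bs^{-1/2}+s^{-2})(|\nabla u|^2+b^2|u|^2)\le\eta Q,\qquad
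\|s^{-1}\nabla u\|^2+\|\theta u\|^2\le Q/\kappa.
\end{equation}

Introduce the operators
$$
S_0=\Delta+|\nabla\varphi|^2,\qquad K_0=2b\partial_n+4\tau x\cdot\nabla-\Delta\varphi,\qquad
G=s^{-3/2}\Big(L+\frac12\sum_j(\partial_jL_j)\Big).
$$
Here $S_0$ is symmetric and $K_0$ is skew-symmetric. The operator $G$ is either symmetric or skew-symmetric, and it commutes with functions of $s$. Since $\tau s^{-3/2}\le\theta$,
\begin{equation}\label{conj}
e^\varphi(\Delta-s^{-3/2}L)Z=(S_0+K_0-G)u+O(\theta|u|).
\end{equation}
Let $S$ and $K$ be the symmetric and skew-symmetric parts of $S_0+K_0-G$. We write $\approx$ between two quantities which differ by at most $C\eta(Q+\|Su\|^2+\|Ku\|^2)$. Each use of this sign below is justified by \eqref{b}--\eqref{err}.

The usual commutator identity gives
\begin{equation}\label{c1}
\begin{aligned}
2(S_0u,K_0u)&=\int4\nabla^2\varphi(\nabla u,\nabla u)+\big(4\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\big)|u|^2\\
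&\approx4\int|b'|\big(|\partial_nu|^2+b^2|u|^2\big)\ \ge\ \tfrac72(Q_1+Q_3).
\end{aligned}
\end{equation}
Since $\nabla\theta=O(bs^{-2})$, one integration by parts gives
\begin{equation}\label{c2}
-(S_0u,\theta u)\approx Q_1+Q_2-Q_3.
\end{equation}

Suppose first that $G$ is symmetric, so that $S=S_0-G$ and $K=K_0$. The main term of $[G,K_0]$ arises when $2b\partial_n$ falls on $s^{-3/2}$:
$$
[G,K_0]u=3\theta Gu+O(bs^{-3/2}+\tau s^{-5/2})(|\nabla u|+|u|).
$$
The coefficient in the remainder is $O(bs^{-2})$. Using $G=S_0-S$ and \eqref{c2}, we get
\begin{equation}\label{c3}
-2(Gu,K_0u)=-([G,K_0]u,u)\approx-3(Gu,\theta u)\approx3(Q_1+Q_2-Q_3).
\end{equation}

Suppose now that $G$ is skew-symmetric, so that $S=S_0$ and $K=K_0-G$. By the last formula of \eqref{phi},
$$
2(|\nabla\varphi|^2u,Gu)=([|\nabla\varphi|^2,G]u,u)\approx0.
$$
Next, $[\partial_j,G]u=-\frac3{2s}n_jGu+O(s^{-3/2})(|\nabla u|+|u|)$ and $(\partial_ju,G\partial_ju)=0$. Hence
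$$
2(\Delta u,Gu)=-2\sum_j(\partial_ju,[\partial_j,G]u)\approx3(s^{-1}\partial_nu,Gu)\approx3(s^{-1}\partial_nu,K_0u)\approx6Q_1,
$$
where we used $K_0u=2b\partial_nu+O(\tau|\nabla u|+\theta|u|)$. Since $S_0=S$, \eqref{c2} now says that $Q_1+Q_2-Q_3\approx0$. Therefore
\begin{equation}\label{c4}
-2(S_0u,Gu)\approx-6Q_1+3(Q_1+Q_2-Q_3)=3(Q_2-Q_1-Q_3).
\end{equation}

Adding \eqref{c1} to \eqref{c3} or to \eqref{c4}, we find in both cases that
$$
2(Su,Ku)\ge\tfrac12Q-C\eta(Q+\|Su\|^2+\|Ku\|^2).
$$
Thus $\|(S+K)u\|^2\ge Q/4$ when $\eta$ is small. Also $e^\varphi E(Z)\le C(s^{-1}|\nabla u|+\theta|u|)$. By \eqref{err} and \eqref{conj}, we obtain
\begin{equation}\label{CE}
\kappa\|e^\varphi E(Z)\|^2\le C\|e^\varphi(\Delta-s^{-3/2}L)Z\|^2
\end{equation}
for small $\delta$, large $\kappa$ and all $\tau\ge1$.

Fix $\delta$ and take $Z=\chi W$, where $\chi\in C_0^\infty(\{|x|<\delta\})$ equals $1$ for $|x|\le\delta/2$. Fix $\kappa$ so large that the term coming from the right-hand side of \eqref{ineq} is absorbed in \eqref{CE}. The terms containing derivatives of $\chi$ are supported where $e^\varphi\le s^{-\kappa}e^{-\tau\delta^2/4}$. Since $W$ vanishes to infinite order on $\Sigma$, it follows that $\|e^\varphi\chi W\|\le C'e^{-\tau\delta^2/4}$ with $C'$ independent of $\tau$. Letting $\tau\to\infty$, we see that $W=0$ where $8s^{1/8}+|x|^2<\delta^2/8$.
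\end{proof}

\begin{lem}\label{loc}
Let $A=s^kA_1$ and $B=s^mB_1$ near the origin, where $A_1,B_1$ are smooth and do not vanish, and $k,m$ are nonnegative integers with $m\le k+1$. Then a smooth solution of \eqref{sys} which vanishes for $s\le0$ vanishes near the origin.
\end{lem}

\begin{proof}
Put $T=AR$ and $\beta=sA/B$. The function $\beta$ is smooth, and $T=O(|\nabla V|+|q|)$ by \eqref{i1}. For $s>0$, equations \eqref{i4} and \eqref{i3} become
\begin{align}
\Delta V&=\nabla\Big(q+\frac\beta s(q-V\cdot\nabla\phi)\Big)+\frac{2k}s\,Tn+O(|T|),\label{l1}\\
\Delta q&=-\frac{k(k-1)}{2s^2}\,Tn\cdot n+O(s^{-1}|T|).\label{l2}
\end{align}
By \eqref{i1}, it suffices to prove that $V$ and $q$ vanish near the origin. We do this by applying Lemma \ref{carl} to a suitable $W$, and we abbreviate $E=E(W)$.

If $m\le k$, then $\beta/s$ is smooth. Take $W=(V,sq)$. Then $\nabla q=O(E)$ and $|q|+|T|=O(sE)$, so \eqref{l1} and \eqref{l2} give $\Delta W=O(E)$. If $m=k+1$ and $k\le1$, the first term on the right of \eqref{l2} is absent, and $W=(V,q)$ satisfies $\Delta W=O(E)$. In these two cases Lemma \ref{carl} applies with $L=0$.

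It remains to treat $m=k+1$ with $k\ge2$. Now $\beta$ and $c=k(k-1)\beta/2$ do not vanish. Write $V=Y+wn$ with $Y=\Pi V$, and set
$$
X=|c|^{1/2}s^{-1/2}Y,\qquad z=\beta q+(k-\beta\,\partial_n\phi)w,\qquad W=(X,z,w).
$$
Extended by zero to $s\le0$, the function $W$ is smooth. We have
$$
E(V)+E(q)=O(E),\qquad E(Y)=O(s^{1/2}E),\qquad T=O(sE).
$$
Equation \eqref{l1} gives $\Delta V=O(E)$ and hence $\Delta w=O(E)$. By \eqref{i1},
$$
2\Pi Tn=\partial_nY+\nabla'w+O(|V|),\qquad Tn\cdot n=-\dv'Y+O(|w|+|q|).
$$
Since $\Delta Y=\Pi\Delta V+O(sE)$, the tangential part of \eqref{l1} and equation \eqref{l2} yield
$$
\Delta Y=s^{-1}\nabla'z+O(s^{1/2}E),\qquad\Delta z=cs^{-2}\dv'Y+O(E).
$$
In terms of $W$, we have arrived at the system
$$
\Delta(X,z,w)=s^{-3/2}|c|^{1/2}\big(\nabla'z,\ (\operatorname{sgn}c)\dv'X,\ 0\big)+O(E).
$$
This has the form \eqref{ineq}. The matrices $L_j$ are symmetric if $c>0$ and skew-symmetric if $c<0$. So $W$ vanishes near the origin, and so do $V$ and $q$.
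\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (b) follows from (a) by linearity and Section 2, so we prove (a).

We first show that the solution vanishes to infinite order on the given piece of $\partial M$. Use the above notation with $\Sigma=\partial M$, and suppose that $V$ and $Rn$ are $O(s^j)$. This is true for $j=1$. Put $R'=\Pi R\Pi$ and $t'=\tr R'$. The tensor $\Pi\eps(V)\Pi$ contains only tangential derivatives of $V$, so \eqref{sys} gives
\begin{equation}\label{tan}
A\big(R'-\tfrac12t'\Pi\big)+\tfrac12Bt'\Pi=O(s^j).
\end{equation}
The first term is trace free and $AB\neq0$. Hence $t'$, $R'$ and $R$ are $O(s^j)$. The equilibrium equation now gives $\partial_n(Rn)=O(s^j)$. The first equation of \eqref{sys} gives $\eps(V)=O(s^j)$ and thus $\partial_nV=O(s^j)$. So $V$ and $Rn$ are $O(s^{j+1})$, and the claim follows by induction.

Let $\Omega$ be the union of $\operatorname{int}M$ and a small open ball, centered on this piece of the boundary, in which $AB\ne0$. Extended by zero, $(R,V)$ is a smooth solution of \eqref{sys} in the connected set $\Omega$, and it vanishes on a nonempty open subset. Suppose that its support $\mathcal S\subset\Omega$ is nonempty. Then so is the boundary $\Gamma$ of $\mathcal S$ in $\Omega$.

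We claim that $AB=0$ on $\Gamma$. Otherwise we could find an open ball disjoint from $\mathcal S$ whose boundary sphere touches $\mathcal S$ at a point where $AB\ne0$. This contradicts Lemma \ref{loc} with $k=m=0$.

Choose $p\in\Gamma$ minimizing $\ord_pA+\ord_pB$, and denote the two orders by $k$ and $m$. Then $1\le k+m<\infty$ and $m\le k+1$. At points near $p$, the orders of $A$ and $B$ are at most $k$ and $m$. By minimality, they equal $k$ and $m$ at all points of $\Gamma$ near $p$. Some derivative $f=\partial^\alpha(AB)$ with $|\alpha|=k+m-1$ has $\nabla f(p)\ne0$. Near $p$, the set $\Gamma$ is contained in the smooth surface $\Sigma=\{f=0\}$.

This surface cuts a small neighborhood of $p$ into two connected open halves. Neither half meets $\Gamma$, so each is either contained in $\mathcal S$ or disjoint from it. If both were contained in $\mathcal S$, then $p$ would be interior to $\mathcal S$. If both were disjoint from $\mathcal S$, the solution would vanish near $p$ by continuity. So exactly one half is disjoint from $\mathcal S$, and $\Gamma=\Sigma$ near $p$. By Taylor's formula, $A=s^kA_1$ and $B=s^mB_1$ with smooth $A_1,B_1$ that do not vanish at $p$. Lemma \ref{loc} gives $p\notin\mathcal S$, a contradiction.
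\end{proof}

\subsection{The case of nonvanishing coefficients}

Let $(M,h)$ be simple, that is, non-trapping, free of conjugate points and with strictly convex boundary. Parameterize geodesics by their initial vectors on the boundary of a slightly larger simple manifold, and let $H^{1/2}$ be the Sobolev space in these parameters. If $I$ is s-injective, then by \cite[Theorem 1.1(c)]{AS}
\begin{equation}\label{ASt}
C^{-1}\|IF\|_{H^{1/2}}\le\inf_{V\in H^1_0(M)}\|F-dV\|_{L^2}\le C\|IF\|_{H^{1/2}}\qquad(F\in L^2(M)).
\end{equation}
(On a simple manifold, s-injectivity for smooth fields implies s-injectivity for $L^2$ fields \cite{SU}.) Let $\mathcal R$ be the space of symmetric fields $R\in L^2(M)$ whose extension by zero is divergence free in $\R^3$. This is the weak form of \eqref{res}. By \eqref{ASt}, the operator $D:\mathcal R\to H^{1/2}$ is bounded.

\begin{thm}\label{stab}
Let $(M,h)$ be simple and $I$ be s-injective. The estimate
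\begin{equation}\label{est}
\|R\|_{L^2}\le C\|DR\|_{H^{1/2}}\qquad(R\in\mathcal R)
\end{equation}
holds for some $C$ if and only if $AB$ has no zeros in $M$.
\end{thm}

\begin{proof}
Let $AB\neq0$ on $M$. Then system \eqref{sys} is elliptic near $M$ in the sense of Douglis and Nirenberg, with $V$ counted as one derivative smoother than $R$. Indeed, let $|\xi|=1$ and
$$
A\big(R-\tfrac12tg\big)+\tfrac12Btg=\tfrac i2(\xi\otimes V+V\otimes\xi),\qquad R\xi=0.
$$
Restricting to $\xi^\perp$ and arguing as for \eqref{tan}, we get $R=0$ and then $V=0$. The interior elliptic estimate, applied to the zero extensions of $R\in\mathcal R$ and $V\in H_0^1(M)$, gives
$$
\|R\|_{L^2}+\|V\|_{H^1}\le C\big(\|F-dV\|_{L^2}+\|R\|_{H^{-1}(\R^3)}+\|V\|_{L^2}\big).
$$
If $F=dV$, the zero extensions are smooth by elliptic regularity, so they vanish by Theorem \ref{main}(a). The last two terms are compact and can therefore be dropped, with a larger $C$. Taking the infimum over $V$ and using \eqref{ASt}, we obtain \eqref{est}.

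Conversely, let $AB=0$ at $x_0\in M$. Take a ball in $\operatorname{int}M\cap\{|x-x_0|<\delta\}$. If $A(x_0)=0$, a nonzero field \eqref{TT} supported in this ball satisfies $\|F\|_{L^2}\le C\delta\|R\|_{L^2}$. If $B(x_0)=0$, take a nonzero test function $\psi$ in the ball and put
$$
R=\nabla^2\psi-(\Delta\psi)g,\qquad V=A\nabla\psi.
$$
Then $R\in\mathcal R$ and $R-\frac12tg=\nabla^2\psi$, so $|F-dV|\le C(\delta|\nabla^2\psi|+|\nabla\psi|)$. By the Poincar\'e inequality, $\|F-dV\|_{L^2}\le C\delta\|R\|_{L^2}$. In both cases \eqref{ASt} gives $\|DR\|_{H^{1/2}}\le C\delta\|R\|_{L^2}$. Since $\delta$ is arbitrary, \eqref{est} fails.
\end{proof}

\subsection{The critical case}

Now let $\nu_1+\nu_2+\nu_3+\nu_4\equiv-1$, that is, $B\equiv0$. For constant coefficients, $D$ then has an infinite-dimensional kernel \cite[Section 3.1]{SW}. The kernel disappears when the velocity has a nonvanishing gradient, however small.

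\begin{thm}\label{crit}
Let $B\equiv0$, and let $A$ and $\nabla v_p$ have no zeros in $M$. Then a smooth solution of \eqref{sys} with $V=0$ and $RN=0$ on $\partial M$ is trivial. Consequently, if $I$ is s-injective, every smooth residual stress $R$ is uniquely determined by $DR$.
\end{thm}

Suppose that $I$ is s-injective, $v_p$ has no critical points, and $\nu_1,\dots,\nu_4$ are constants. Then uniqueness holds \emph{if and only if} $\nu_3+\nu_4\neq-1$. Sufficiency follows from Theorems \ref{main} and \ref{crit}, and necessity from \eqref{TT}.

The proof couples an elliptic estimate with a transport estimate, as is often done in unique continuation problems; see for example \cite{WY}.

\begin{proof}
Extend $R$ and $V$ by zero. By the boundary conditions, $R\in L^2$ and $V\in H^1$ solve \eqref{sys} near $M$. Here $q=V\cdot\nabla\phi$. Put $Z=(V,\nabla V)$ and $J=(\curl V,\nabla q)$. By \eqref{i1}, $|R|+|J|\le C|Z|$. Taking the curl of \eqref{i2} and the gradient of \eqref{i3}, we see that each component $u$ of $J$ satisfies
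\begin{equation}\label{divf}
\Delta u=\dv f,\qquad|f|\le C|Z|.
\end{equation}
In particular $J\in H^1$.

Let $\Omega$ be a bounded neighborhood of $M$ with $\nabla\phi\ne0$ on $\overline\Omega$. Put $\psi=e^{\kappa\phi}$ and $\|y\|_\tau=\|e^{\tau\psi}y\|_{L^2(\Omega)}$. For a large fixed $\kappa$ and all large $\tau$, the classical Carleman estimate \cite[Chapter VIII]{Ho} states that
$$
\tau^{3/2}\|y\|_\tau\le C\|\Delta y\|_\tau\qquad(y\in C_0^\infty(\Omega)).
$$
By the Hahn--Banach theorem, the equation $\Delta y=e^{2\tau\psi}u$ has a solution in $\Omega$ with $\|y\|_{-\tau}\le C\tau^{-3/2}\|u\|_\tau$. Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $M$. Multiplying the equation by $\chi^2e^{-2\tau\psi}y$ and integrating, we get $\|\chi\nabla y\|_{-\tau}\le C\tau^{-1/2}\|u\|_\tau$. Hence
$$
\|u\|_\tau^2=\int u\,\Delta y=-\int f\cdot\nabla y\le C\tau^{-1/2}\|f\|_\tau\|u\|_\tau.
$$
Multiplying \eqref{divf} by $e^{2\tau\psi}u$ gives $\|\nabla u\|_\tau\le C(\tau\|u\|_\tau+\|f\|_\tau)$. Therefore
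\begin{equation}\label{J}
\|\nabla J\|_\tau\le C\tau^{1/2}\|Z\|_\tau.
\end{equation}

Let $\mathcal X=\nabla\phi\cdot\nabla$. Differentiating $q=V\cdot\nabla\phi$, we find
$$
\mathcal XV_j=\partial_jq+(\partial_k\phi)(\partial_kV_j-\partial_jV_k)-(\partial_j\partial_k\phi)V_k.
$$
One more differentiation shows that $\mathcal XZ\in L^2$ and $|\mathcal XZ|\le C(|Z|+|\nabla J|)$. Now integrate $\dv(e^{2\tau\psi}|Z|^2\nabla\phi)$ over $\Omega$, which is legitimate by Friedrichs' mollifier lemma. Since $\mathcal X\psi>0$ on $M$, this gives $\tau\|Z\|_\tau\le C\|\mathcal XZ\|_\tau$ for large $\tau$. With \eqref{J}, we obtain $\tau\|Z\|_\tau\le C\tau^{1/2}\|Z\|_\tau$. So $Z=0$ and $R=0$.
\end{proof}

\section{Invisible residual stresses}

We now examine the hypotheses of Theorem \ref{main}. Any smooth functions $A,B,\phi$ come from a medium: take $\lambda=\mu=1/3$, $\rho=e^{2\phi}$, $\nu_1=B-A$, $\nu_3=A-1$ and $\nu_2=\nu_4=0$.

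If $A$ vanishes on a ball, the fields \eqref{TT} supported there have $F=0$. So the first condition in \eqref{H} cannot be dropped. To test the second one, let $A,B,\phi$ depend only on $r=|x|$, and put
\begin{equation}\label{rad}
V=U(r)x,\qquad R=\Big(\sigma+\frac{r\sigma'}2\Big)g-\frac{\sigma'}{2r}\,x\otimes x,\qquad\sigma=\sigma(r).
\end{equation}
Then $\dv R=0$, $Rx=\sigma x$, $t=3\sigma+r\sigma'$, and
$$
R-\tfrac12tg=-\frac\sigma2\,g-\frac{\sigma'}{2r}\,x\otimes x,\qquad\eps(V)=Ug+\frac{U'}r\,x\otimes x.
$$
Thus \eqref{sys} is equivalent to
\begin{equation}\label{ode}
2U'=-A\sigma',\qquad B(3\sigma+r\sigma')=A\sigma+2U(1+r\phi').
\end{equation}

\begin{thm}\label{sharp}
Let $M=\{|x|\le3\}$, and let $k\ge0$ and $m\ge k+2$ be integers. There are smooth media, with $v_p$ arbitrarily $C^\infty$-close to $1$, which have the following properties. The functions $A$ and $B$ have orders exactly $k$ and $m$ on the spheres $|x|=1$ and $|x|=2$, and do not vanish elsewhere. There is a nonzero smooth residual stress $R$, supported in $\{1\le|x|\le2\}$, with $DR=0$.
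\end{thm}

When $v_p$ is close enough to $1$, the manifold $(M,h)$ is simple and $I$ is s-injective \cite[Theorem 4.3.3]{Sh}. So the inequality in \eqref{H} cannot be relaxed for any value of $\ord A$.

\begin{proof}
Put $P=(r^2-1)(4-r^2)$ and $j=m-k-1\ge1$. For a small $\eta>0$, let $A=P^k$ and $B=\eta^2P^m$. For $1<r<2$, set
$$
\sigma=\exp\Big(-\frac1{\eta P^j}\Big),\qquad U=-\frac12\int_0^Pp^k\,\frac d{dp}\exp\Big(-\frac1{\eta p^j}\Big)\,dp,
$$
and let $\sigma=U=0$ elsewhere. These functions are smooth and satisfy the first equation of \eqref{ode}. The substitution $(\eta p^j)^{-1}=(\eta P^j)^{-1}+\zeta$ gives
$$
2U=-P^k\sigma\,\Phi(\eta P^j),\qquad\Phi(y)=\int_0^\infty(1+y\zeta)^{-k/j}e^{-\zeta}\,d\zeta.
$$
The function $\Phi$ is smooth and positive on $[0,\infty)$, and $\Phi(0)=1$. The second equation of \eqref{ode} is trivial outside $(1,2)$. On this interval it reads
$$
1+r\phi'=\frac{1-\eta jrP'-3\eta^2P^{j+1}}{\Phi(\eta P^j)}.
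$$
Define $\phi$ on $[1,2]$ by this formula and by $\phi(1)=0$. The right-hand side is smooth in $(\eta,r)\in[0,1]\times[1,2]$ and equals $1$ at $\eta=0$. Hence $\phi\to0$ in $C^\infty[1,2]$ as $\eta\to0$. Using a continuous extension operator and a cutoff, extend $\phi$ to a function supported in $(1/2,5/2)$ which also tends to zero in $C^\infty$. The fields \eqref{rad} now solve \eqref{sys} and vanish near $\partial M$. So $DR=I(dV)=0$.
\end{proof}

Four short examples account for the remaining hypotheses.

\emph{The condition $AB\not\equiv0$ on $\partial M$.} In the unit ball, \eqref{ode} is satisfied by
$$
A=\sigma=1-r^2,\qquad B=\tfrac16(1-r^2)^2,\qquad U=-\tfrac14(1-r^2)^2,\qquad\phi=\tfrac56r^2.
$$
This gives a nonzero residual stress with $DR=0$. Yet the inequalities \eqref{H} hold on the closed ball, and $h$ is a simple metric of negative curvature, so that $I$ is s-injective.

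\emph{Smoothness of $R$.} With $M$ and $P$ as in Theorem \ref{sharp} and an integer $l\ge3$, take $A=1$ and $B=\eta P$, so that \eqref{H} holds. Let $\sigma=-2U=\max(P,0)^l$, and let $r\phi'=-\eta(3P+lrP')$ on $[1,2]$, with $\phi$ extended as above. Then \eqref{ode} holds, and we get an invisible residual stress of class $C^{l-2}$. So no fixed finite smoothness suffices when $B$ has zeros.

\emph{The traction condition.} In the unit ball, take $\phi=0$, $A=1$ and $B=1/5$. For any constant vector $e$, the fields
$$
V=(1-|x|^2)e,\qquad R=4(x\cdot e)g-x\otimes e-e\otimes x
$$
solve \eqref{sys} with $V|_{\partial M}=0$. Thus the Dirichlet problem studied in \cite[Theorem 3.3]{SW} can have nontrivial solutions even for constant coefficients with $AB\neq0$.

\emph{The geometric hypothesis in part {\rm(b)}.} We use the classical fact that odd fields integrate to zero over great circles. Let $v_p=(1+|x|^2)/2$, so that $h$ is the round metric in stereographic coordinates, and let $M=\{|x|\le r_0\}$. Take $A=B=e^{-3\phi}$, so that $F=e^{-\phi}R$. By conformal covariance, $R$ satisfies \eqref{TT} exactly when $F$ is trace free and divergence free for $h$. The manifold is simple for $r_0<1$. For $r_0>1$, choose such a field $F_0\neq0$ supported in a small ball in $\operatorname{int}M$ centered on the equator $|x|=1$. Put $F=F_0-\iota^*F_0$, where $\iota(x)=-x/|x|^2$ is the antipodal isometry. A nonconstant geodesic with endpoints on $\partial M$ extends to a great circle, and $F$ vanishes on the added arc. Hence $R=e^\phi F$ is a nonzero residual stress with $DR=0$.

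\end{document}
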